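\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\title{Uniform uncertainty for convex polytopes and a counterexample to
thick-set observability in positive characteristic}
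\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In every dimension and codimension, we characterize the measurable sets that
observe functions with spectrum near the faces of a dilated convex polytope,
uniformly in the dilation. This gives the Burq--G\'erard stabilization
criterion for half-wave equations with polyhedral norms. We also show that
over $\F_p((\varpi))$, $p$ odd, a set of density arbitrarily close to one in
every unit ball need not observe the planar Schr\"odinger equation in any
time. The corresponding questions for the Euclidean sphere are not settled here.
\end{abstract}

\section{Introduction}
\subsection{Notation}
Let $\overline B_\beta$ be the closed ball of radius $\beta$ about the origin
of $\R^d$. The Fourier transform on $\R^d$ is unitary, with kernel
$e^{-i\langle x,\xi\rangle}$. For a face $F$ of a convex polytope, $N_F$ is
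the orthogonal complement of $\operatorname{span}(F-F)$. Lebesgue measure on a
subspace $N$ is written $|\cdot|_N$.

For an odd prime $p$, let $\K=\F_p((\varpi))$, with $|\varpi|=p^{-1}$. Put
\[
 D_R=\{x\in\K:|x|\le R\}\quad(R\in p^{\Z}),\qquad \cO=D_1,
\]
and normalize Haar measure by $|D_R|=R$. A \emph{unit ball} of $\K^d$ is a coset
of $\cO^d$. Let $\res x\in\F_p$ be the coefficient of $\varpi^{-1}$ in $x$, and
let $e(x)=\exp(2\pi i\res(x)/p)$. The Fourier transform and the Schr\"odinger
group on $L^2(\K^d)$ are
\[
 \widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx,\qquad
 \widehat{U(t)f}(\xi)=e(-t\,\xi\cdot\xi/2)\widehat f(\xi)\quad(t\in\K).
\]

\subsection{Geometric control and main results}
\begin{definition}\label{def:thick}
Let $N\ne\{0\}$ be a subspace of $\R^d$, $0<\gamma\le1$ and $L>0$. A measurable
set $E\subset\R^d$ is \emph{$(\gamma,L)$-thick along $N$} if
\[
 |(E-x)\cap N\cap\overline B_L|_N\ge\gamma\,|N\cap\overline B_L|_N
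 \qquad\text{for almost every }x\in\R^d.
\]
It is \emph{thick along $N$} if this holds for some $\gamma,L$, and
\emph{thick} if it is thick along $\R^d$.
\end{definition}

By the theorem of Logvinenko and Sereda~\cite{LS}, thick sets are exactly those
for which
\begin{equation}\label{eq:LS}
 \|f\|_2\le C\|\one_Ef\|_2
\end{equation}
holds for all $f$ with spectrum in a given ball. Kovrijkine~\cite{Kov} allowed
a fixed number of balls, with a constant independent of their centers. Control
theory asks for \eqref{eq:LS} when the spectrum lies near a large sphere, with
a constant independent of the radius. There are two such problems.

The first concerns shells of fixed width and belongs to the wave equation.
Burq and G\'erard~\cite{BG} conjectured that a bounded measurable damping
stabilizes waves uniformly if and only if its averages over thin tubes around
geodesics are bounded below. They proved necessity, and sufficiency for
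polygonal dampings on $\T^2$. Burq and Joly~\cite{BJ} raised the related
question on $\R^d$. Green, Jaye and Mitkovski~\cite{GJM} considered spectra in
$R\Sigma+\overline B_\beta$, where $\Sigma$ is a compact $C^1$ submanifold of
codimension $k$. They proved \eqref{eq:LS}, uniformly in $R$, for a
\emph{neighborhood} of any set that is uniformly thick on all $k$-planes. They
asked whether the neighborhood can be dispensed with, and showed that it can
when the spectrum lies near a single affine subspace.

Recently, Jaye and Sethi~\cite{JS} treated circles on $\T^2$ for dampings in
$H^{1/2}\cap L^\infty$. For convex polygons in place of circles they needed no
regularity. That proof uses the Fourier tail of a fixed periodic weight and a
compactness argument, so it is confined to the periodic plane and its constant
depends on the weight. Our first result removes these restrictions and covers
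faces of every codimension.

\begin{theorem}\label{thm:polytope}
Let $P\subset\R^d$ be a convex polytope with nonempty interior, let $\Sigma$ be
the union of proper faces $F_1,\dots,F_n$ of $P$, and let $\beta>0$. For a
measurable set $E\subset\R^d$ the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $E$ is thick along $N_{F_j}$ for every $j$.
\item There is $C<\infty$ such that, for all $R>0$ and $f\in L^2(\R^d)$,
\begin{equation}\label{eq:polytope}
 \supp\widehat f\subset R\Sigma+\overline B_\beta
 \quad\Longrightarrow\quad \|f\|_2\le C\|\one_Ef\|_2 .
\end{equation}
\end{enumerate}
If the $F_j$ are facets and $E$ is $(\gamma,L)$-thick along their normals, one
may take
\begin{equation}\label{eq:constant}
 C=\bigl(2n\,e^{4\beta L}\bigr)^{\pi/(2\gamma)}.
\end{equation}
The implication \textup{(i)}$\Rightarrow$\textup{(ii)} and the bound
\eqref{eq:constant} also hold on every flat torus.
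\end{theorem}

The constant \eqref{eq:constant} involves neither the dimension nor the size,
position or shape of $P$. Corollary~\ref{cor:BG} deduces the Burq--G\'erard
criterion for polyhedral norms.

The second problem concerns shells of radius $R$ and width $R^{-1}$ and belongs
to the Schr\"odinger equation. On the line, the sets that observe this equation
are the thick sets~\cite{HWW,MPS}. In higher dimensions thickness is necessary,
and the question is whether it suffices. Periodic measurable sets of positive
measure observe in the plane~\cite{LM}; other sufficient conditions appear
in~\cite{GK,LY}. For sets of density close to one, the issue is whether a
solution can concentrate on a small fraction of every unit cube. For periodic
planar sets this is excluded by Zygmund's $L^4$ estimate~\cite{Zyg}, and one may
hope that lossless decoupling~\cite{Dec} excludes it in general.

Wave packet and decoupling arguments have counterparts over local fields, where
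the uncertainty principle is exact; see for example~\cite{GLY}. Our second
result answers the question in the negative over $\K$.

\begin{theorem}\label{thm:counter}
Let $p$ be an odd prime and $0<\gamma<1$. There is an open set $E\subset\K^2$
with $|E\cap Q|\ge\gamma$ for every unit ball $Q$, and $|E\cap Q|\to1$ as $Q$
tends to infinity, such that for every $T\in p^{\Z}$
\begin{equation}\label{eq:counter}
 \inf_{\|f\|_2=1}\int_{D_T}\|\one_EU(t)f\|_2^2\,dt=0 .
\end{equation}
Moreover, for no $s>2$ is there a constant $C$ such that
\begin{equation}\label{eq:amalgam}
 \int_{\cO}\sum_{Q}\|U(t)f\|_{L^s(Q)}^2\,dt\le C\|f\|_2^2
 \qquad(f\in L^2(\K)),
\end{equation}
where $Q$ runs over the unit balls of $\K$.
\end{theorem}

The main case is $p\equiv3\pmod4$, where $\xi\cdot\xi$ has no nonzero null
vector in $\K^2$. There every \emph{periodic} set of density greater than $2/3$
does observe (Proposition~\ref{prop:periodic}).

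\subsection{Main contributions}
Theorem~\ref{thm:polytope} answers the question of~\cite{GJM} for convex
polytopes, and contains the polygon theorem of~\cite{JS} with an explicit
constant. Section~\ref{subsec:limits} shows that it does not extend to
arbitrary polyhedral sets, and that the Burq--G\'erard criterion fails for
matrix dampings. Theorem~\ref{thm:counter} separates periodic from nonperiodic
observation. It shows that a proof of thick-set observability on $\R^2$, even
at density close to one, must use a property of $\R$ that $\K$ lacks.

We do not prove the scalar Burq--G\'erard conjecture for the Laplacian or the
Euclidean thick-set criterion. The constant \eqref{eq:constant} grows with the
number of facets, and the counterexample depends on positive characteristic.

\subsection{Proof strategy}
By convexity, the whole spectrum lies on one side of each supporting hyperplane.
Along the normal lines, $f$ is therefore a Hardy function up to a modulation,
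and its Poisson extension retains the frequencies near that hyperplane.
Jensen's inequality bounds this extension by the values of $f$ itself on $E$, so
no cross terms between faces occur. The use of Jensen's inequality for
band-limited functions is classical; see Havin and J\"oricke~\cite{HJ}.

For Theorem~\ref{thm:counter} we use joint eigenfunctions of a commuting group
$B$ of time-frequency shifts, as in Weil's theory~\cite{Weil}. At time $t$ the
solution is supported in a translate of a projection of $B$. We modify $B$ one
generator at a time by the measurement rule for stabilizer states~\cite{Got}.
Random generators in a narrow cone make the projections locally sparse for a
fixed proportion of the directions in that cone, and leave the local density in
all other directions unchanged. Unsuccessful directions can then be tried
again. This is related to Falconer's prescription of projections~\cite{Fal} and
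to non-archimedean Kakeya sets~\cite{DH,Car}. The additional constraint here is
that $B$ must remain equal to its symplectic annihilator.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces the Poisson measure of a face and the
Lagrangian subgroups of $\K^2$. Section~\ref{sec:polytope} proves
Theorem~\ref{thm:polytope} and discusses stabilization.
Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and the periodic
estimate.

\section{Preliminaries}\label{sec:prelim}
\subsection{Faces and Poisson measures}
Let $F$ be a proper face of $P$ and $k=\dim N_F$. The inner unit normals of the
facets containing $F$ span $N_F$. Choose a basis $\nu_1,\dots,\nu_k$ among them,
and a point $\xi_F$ in the relative interior of $F$. For $R>0$,
\begin{equation}\label{eq:support}
 \langle\nu_j,\xi-R\xi_F\rangle\ge0\quad(\xi\in RP),\qquad
 \langle\nu_j,\xi-R\xi_F\rangle=0\quad(\xi\in RF).
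\end{equation}
Let $\mathcal P_L(s)=L/(\pi(L^2+s^2))$, and let $\mu_F$ be the image of
$\prod_j\mathcal P_L(s_j)\,ds$ under $s\mapsto\sum_js_j\nu_j$. This probability
measure on $N_F$ has a positive continuous density and depends on $L$ by
dilation. Hence, if $E$ is $(\gamma,L)$-thick along $N_F$,
\begin{equation}\label{eq:harmonic}
 \mu_F(E-x)\ge c_F\gamma\qquad\text{for almost every }x,
\end{equation}
where $c_F>0$ depends only on $\nu_1,\dots,\nu_k$. For a facet we may take
$c_F=1/\pi$, because $\mathcal P_L\ge1/(2\pi L)$ on $[-L,L]$.

If $G$ is bounded and holomorphic on a product of $k$ upper half-planes and
continuous on its closure, then
\begin{equation}\label{eq:Jensen}
 \log|G(iL,\dots,iL)|\le\int_{\R^k}\log|G(s)|\prod_j\mathcal P_L(s_j)\,ds .
\end{equation}
This is Jensen's inequality~\cite[Chapter II]{Gar}, applied in each variable.

\subsection{Lagrangian subgroups}
Additive subgroups of $\K^d$ are vector spaces over $\F_p$. For a compact open
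subgroup $A\subset\K$, put
$A^\circ=\{k:\res(kx)=0\text{ for all }x\in A\}$. Pontryagin duality gives
\[
 A^{\circ\circ}=A,\qquad (A\cap\cO)^\circ=A^\circ+\cO,\qquad D_R^\circ=D_{1/R}.
\]
For $z=(a,b)$ and $z'=(a',b')$ in $\K^2$, let $[z,z']=\res(a'b-ab')$. The
annihilator $B^\perp$ of a compact open subgroup $B$ for this form satisfies
$|B||B^\perp|=1$. We call $B$ \emph{Lagrangian} if $B=B^\perp$; equivalently,
the form vanishes on $B$ and $|B|=1$. An example is $\cO^2$.

For $t\in\K$ define
\[
 \pi_t(a,b)=b-ta,\qquad \ell_t(k)=(k,tk).
\]
Then $\ker\pi_t=\ell_t(\K)$ and
\begin{equation}\label{eq:pairing}
 [z,\ell_t(k)]=\res(k\,\pi_tz).
\end{equation}
For a Lagrangian $B$, it follows that
\begin{equation}\label{eq:dual}
 \ell_t(k)\in B\quad\Longleftrightarrow\quad k\in(\pi_tB)^\circ .
\end{equation}
We keep track of the local density and the coarse size of the projection:
\begin{equation}\label{eq:delta}
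 \delta_B(t)=|\pi_tB\cap\cO|,\qquad m_B(t)=|\pi_tB+\cO|,\qquad
 |\pi_tB|=\delta_B(t)\,m_B(t).
\end{equation}
Both are powers of $p$, and both are locally constant in $t$. Indeed, if
$D_{1/M}^2\subset B\subset D_M^2$, then $\pi_tB=\pi_{t'}B$ whenever
$|t-t'|\le M^{-2}$.

\begin{lemma}\label{lem:state}
For every Lagrangian $B$ there is a unit vector $f\in L^2(\K)$, with $\widehat f$
compactly supported, such that $U(t)f$ is supported in one coset of $\pi_tB$ for
every $t$. In particular,
\[
 |Q\cap\supp U(t)f|\le\delta_B(t)\qquad\text{for every unit ball }Q.
\]
\end{lemma}
\begin{proof}
Put $W(a,b)f(x)=e(ax+ab/2)f(x+b)$. Direct computation gives
\[
 W(z)W(z')=e\bigl((a'b-ab')/2\bigr)W(z+z'),\qquad
 W(k,0)U(t)=U(t)W(\ell_t(k)).
\]
Thus $W$ restricts to a continuous unitary representation of the compact abelian
group $B$. Choose a unit vector $f$ and a continuous character $\chi$ with
$W(z)f=\chi(z)f$ for $z\in B$. Since $\chi^p=1$, its kernel is open. So $f$ is
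invariant under small translations, and $\widehat f$ has compact support.

By \eqref{eq:dual}, for every $k\in(\pi_tB)^\circ$ the locally constant function
$u=U(t)f$ satisfies $e(kx)u(x)=\chi(\ell_t(k))u(x)$. The difference of two
points of $\supp u$ therefore lies in $(\pi_tB)^{\circ\circ}=\pi_tB$. A coset of
$\pi_tB$ meets $Q$ in at most one coset of $\pi_tB\cap\cO$.
\end{proof}

\section{Uniform observability near the faces of a polytope}\label{sec:polytope}
We first estimate the frequencies near one face in terms of the whole function.
A choice of the face carrying the most mass then proves the theorem.

\subsection{Observation of one face}
\begin{lemma}\label{lem:face}
Suppose $\supp\widehat f\subset RP+\overline B_\beta$. Let $F$ be a face of
codimension $k$, and assume $\mu_F(E-x)\ge\theta$ for almost every $x$. Then, for
$0<\varepsilon<1$,
\begin{equation}\label{eq:face}
 \varepsilon^{1-\theta}e^{-4k\beta L}
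 \int_{RF+\overline B_\beta}|\widehat f|^2\,d\xi
 \le\|\one_Ef\|_2^2+\varepsilon\|f\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $q_j(\xi)=\langle\nu_j,\xi-R\xi_F\rangle+\beta$. By \eqref{eq:support},
$q_j\ge0$ on $\supp\widehat f$ and $q_j\le2\beta$ on $RF+\overline B_\beta$.
Since $\widehat f$ is integrable and compactly supported,
\[
 G_x(s)=(2\pi)^{-d/2}\int e^{i\langle x,\xi\rangle}
 e^{i\sum_js_jq_j(\xi)}\widehat f(\xi)\,d\xi
\]
is entire in $s$ and bounded on the product of upper half-planes. For real $s$
we have $|G_x(s)|=|f(x+\sum_js_j\nu_j)|$. Moreover $G_x(iL,\dots,iL)=f_F(x)$,
where $\widehat{f_F}=e^{-L\sum_jq_j}\widehat f$. By \eqref{eq:Jensen},
\begin{equation}\label{eq:logf}
 \log|f_F(x)|^2\le\int\log|f(x+y)|^2\,d\mu_F(y).
\end{equation}
Let $w=1$ on $E$ and $w=\varepsilon$ elsewhere. For almost every $x$,
\begin{equation}\label{eq:logw}
 (1-\theta)\log\varepsilon\le\int\log w(x+y)\,d\mu_F(y).
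\end{equation}
Add \eqref{eq:logf} and \eqref{eq:logw} and use the concavity of the logarithm:
\[
 \varepsilon^{1-\theta}|f_F(x)|^2\le\int(w|f|^2)(x+y)\,d\mu_F(y).
\]
Integration in $x$ bounds $\varepsilon^{1-\theta}\|f_F\|_2^2$ by the right side of
\eqref{eq:face}. Plancherel's theorem and the upper bound on $q_j$ finish the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polytope}}
\begin{proof}
\noindent\textbf{Step 1: Sufficiency.}
After increasing $L$ and decreasing $\gamma$, the same thickness parameters
serve for all the faces. Let $k$ be their largest codimension, and put
\[
 \theta=\gamma\min_jc_{F_j},\qquad
 \varepsilon=(2n\,e^{4k\beta L})^{-1/\theta}.
\]
One of the sets $RF_j+\overline B_\beta$ carries at least $1/n$ of
$\|\widehat f\|_2^2$. For this face, \eqref{eq:harmonic} and \eqref{eq:face} give
\[
 2\varepsilon\|f\|_2^2\le\|\one_Ef\|_2^2+\varepsilon\|f\|_2^2 .
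\]
This is \eqref{eq:polytope} with $C=\varepsilon^{-1/2}$. For facets, $k=1$ and
$\theta=\gamma/\pi$, which yields \eqref{eq:constant}. On a flat torus, lift $E$
and the trigonometric polynomial $f$ to $\R^d$. The same proof applies, with
sums in $\xi$ and integration in $x$ over a fundamental domain.

\medskip
\noindent\textbf{Step 2: Necessity.}
We use the test functions for strips from~\cite{GJM}. Fix $F=F_j$ and $N=N_F$,
and write $x=x'+y$ with $x'\in N^\perp$ and $y\in N$. Choose a Schwartz function
$g$ on $N$ with $\|g\|_2=1$ and spectrum in $N\cap\overline B_\beta$. If
$h\in L^2(N^\perp)$ has compact spectrum and $y_0\in N$, then
\[
 f(x)=e^{iR\langle\xi_F,x\rangle}h(x')g(y-y_0)
\]
is admissible in \eqref{eq:polytope} for large $R$. Such functions $h$ are dense
in $L^2(N^\perp)$. Hence, by Fubini's theorem,
\[
 \int_N\one_E(x+y)|g(y)|^2\,dy\ge C^{-2}\qquad\text{for almost every }x.
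\]
Choose $L$ with $\int_{|y|>L}|g|^2\le C^{-2}/2$. Then
$|(E-x)\cap N\cap\overline B_L|_N\ge(2C^2\|g\|_\infty^2)^{-1}$ for almost every
$x$, which proves~(i).
\end{proof}

\subsection{Stabilization for polyhedral norms}
Assume that $0$ is interior to $P$, and let
$\varrho(\xi)=\inf\{R>0:\xi\in RP\}$. The rays of the dispersion relation
$\varrho$ are parallel to the facet normals.

\begin{corollary}\label{cor:BG}
Let $a\in L^\infty(\R^d)$ be nonnegative. The semigroup of
\[
 \partial_tu+i\varrho(D)u+a(x)u=0
\]
is exponentially stable on $L^2(\R^d)$ if and only if there are $L,c>0$ such
that, for every unit facet normal $\nu$,
\begin{equation}\label{eq:GCC}
 \int_{-L}^La(x+s\nu)\,ds\ge c\qquad\text{for almost every }x.
\end{equation}
\end{corollary}
\begin{proof}
Since $a$ is bounded, \eqref{eq:GCC} holds exactly when some set
$E=\{a\ge c'\}$, $c'>0$, is thick along every facet normal. By the
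Gearhart--Pr\"uss theorem~\cite{Pr}, the contraction semigroup is exponentially
stable exactly when the operators $\varrho(D)-\lambda-ia$, $\lambda\in\R$, have
uniformly bounded inverses.

Assume \eqref{eq:GCC}. The set $\{|\varrho-\lambda|\le1\}$ lies in
$\max(\lambda,2)\,\partial P+\overline B_\beta$ with $\beta$ independent of
$\lambda$. Apply Theorem~\ref{thm:polytope} to the part of $u$ with spectrum in
this set. The remaining part has norm at most $\|(\varrho(D)-\lambda)u\|_2$, so
\[
 \|u\|_2\le C\|(\varrho(D)-\lambda)u\|_2+C\|a^{1/2}u\|_2 .
\]
If $g=(\varrho(D)-\lambda\mp ia)u$, then $\|a^{1/2}u\|_2^2\le\|g\|_2\|u\|_2$.
It follows that $\|u\|_2\le C'\|g\|_2$. The operator and its adjoint are thus
uniformly bounded below, as required.

Conversely, the resolvent bound gives
$\|u\|_2\le C\|(\varrho(D)-R)u\|_2+C\|au\|_2$. Suppose that $u$ has spectrum in
$R\,\partial P+\overline B_\beta$. Since $\varrho$ is Lipschitz, the first term
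can be absorbed when $\beta$ is small. Also
$\|au\|_2\le c'\|u\|_2+\|a\|_\infty\|\one_Eu\|_2$. For small $c'$ we obtain
\eqref{eq:polytope}, and Theorem~\ref{thm:polytope} gives \eqref{eq:GCC}.
\end{proof}

\subsection{The role of convexity and of scalar damping}\label{subsec:limits}
\begin{remark}
Theorem~\ref{thm:polytope} fails for two crossing segments,
$\Sigma=[-1,1]e_1\cup[-1,1]e_2$. Let $\sigma=\operatorname{sgn}\sin$, and let
$\sigma_R$ be its Fourier partial sum with frequencies in $[-R,R]$. The set
$E=\{\sigma(x_1)=-\sigma(x_2)\}$ is thick along both axes. Take a nonzero
Schwartz function $\phi$ with spectrum in $\overline B_\beta$. The functions
$\phi(x)(\sigma_R(x_1)+\sigma_R(x_2))$ have spectrum in
$R\Sigma+\overline B_\beta$ and converge in $L^2$ to a nonzero function that
vanishes on $E$.
\end{remark}

The proof of Lemma~\ref{lem:face} uses a scalar weight. For matrix dampings,
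which Klein~\cite{Kl} studied in the smooth case, averages along geodesics do
not suffice even for the ordinary Laplacian.

\begin{proposition}\label{prop:system}
There is a measurable field $a$ of real orthogonal projections of size
$2\times2$ on $\T^2=\R^2/\Z^2$ whose integral over every geodesic segment of
length $10$ is at least $4\,\mathrm{Id}$, but for which
$\partial_t^2u-\Delta u+a\,\partial_tu=0$ is not uniformly stable.
\end{proposition}
\begin{proof}
For $n\ge1$ put
\[
 I_n=(2^{-n-2},2^{-n-1}),\qquad \lambda_n=2\pi\,8^n,\qquad
 v_n(y)=(\cos\lambda_ny,\sin\lambda_ny)^{\mathsf T}.
\]
Let $a=\mathrm{Id}-v_nv_n^{\mathsf T}$ on $I_n\times\T$, and $a=\mathrm{Id}$
elsewhere.

A segment of length $10$ with horizontal extent at least $2$ has at most $3/8$
of its length in these strips. Any other segment has vertical speed at least
$0.9$ and meets each strip in at most three intervals. On such an interval in
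the $n$th strip, $a-\frac12\mathrm{Id}$ is a combination of $\cos2\lambda_ny$ and
$\sin2\lambda_ny$, and its integral has norm at most $8^{-n}$. The integral of
$a$ is therefore at least $(5-\frac37)\mathrm{Id}$ in both cases.

Let $\chi_n\in C_c^\infty(I_n)$ be rescaled copies of one bump function, with
$\|\chi_n\|_2=1$, and put $u_n=\chi_n(x)v_n(y)$. Then $au_n=0$, so
\[
 \|(-\Delta-\lambda_n^2+i\lambda_na)u_n\|_2=\|\chi_n''\|_2=O(4^n)=o(\lambda_n).
\]
The energy norm of $e^{i\lambda_nt}u_n$ is constant and comparable to
$\lambda_n$. By Duhamel's formula, the solution with the same Cauchy data loses a
fraction $o(1)$ of its energy on every fixed time interval.
\end{proof}

\section{The counterexample in positive characteristic}\label{sec:counter}
In view of Lemma~\ref{lem:state}, the main task is the following statement about
projections.

\begin{proposition}\label{prop:sparse}
For every integer $r\ge1$, every $T\in p^{\Z}$ and every $\varepsilon>0$, there is
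a Lagrangian subgroup $B\subset\K^2$ such that
\[
 |\{t\in D_T:\delta_B(t)>p^{-r}\}|\le\varepsilon .
\]
\end{proposition}

Section~\ref{subsec:move} computes the effect of one new generator.
Section~\ref{subsec:cone} treats one ball of directions and iterates.
Section~\ref{subsec:transfer} constructs the observation set.

\subsection{Exchange of one generator}\label{subsec:move}
Let $B$ be Lagrangian and $z\notin B$. The subgroup
$B_0=\{z'\in B:[z',z]=0\}$ has index $p$ in $B$. Hence
\[
 B^z=B_0+\F_pz
\]
has measure one and is again Lagrangian. Here we use that $pz=0$.

\begin{lemma}\label{lem:move}
Fix $t\in\K$, and write $A=\pi_tB$ and $x=\pi_tz$.
\begin{enumerate}[label=(\alph*)]
\item If $x\notin A+\cO$, then
\[
 \delta_{B^z}(t)=\delta_B(t),\qquad m_{B^z}(t)=p\,m_B(t).
\]
\item If $z\in B+\ell_t(k)$ for some $k\notin A^\circ+\cO$ with $\res(kx)=0$, then
\[
 \delta_{B^z}(t)=p^{-1}\delta_B(t),\qquad m_{B^z}(t)=m_B(t).
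\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $x\notin A$, some $k\in A^\circ$ has $\res(kx)\ne0$. By
\eqref{eq:pairing} and \eqref{eq:dual}, $\ell_t(k)\in B\setminus B_0$. This
vector lies in $\ker\pi_t$, so $\pi_tB_0=A$ and $\pi_tB^z=A+\F_px$. No nonzero
element of $\F_px$ belongs to $A+\cO$, and both identities follow.

(b) In this case $x\in A$, and $[z',z]=\res(k\,\pi_tz')$ for $z'\in B$. Thus
\[
 \pi_tB_0=A':=\{x'\in A:\res(kx')=0\}.
\]
Since $x\in A'$, we also have $\pi_tB^z=A'$. The functional
$x'\mapsto\res(kx')$ is nonzero on $A\cap\cO$, because
$k\notin(A\cap\cO)^\circ$. Hence $A'\cap\cO$ has index $p$ in $A\cap\cO$, and
$A'+(A\cap\cO)=A$. The second relation gives $A'+\cO=A+\cO$.
\end{proof}

We call the exchange \emph{neutral at $t$} in case (a) and \emph{thinning at $t$}
in case (b). The two cases exclude each other. There are other cases, which may
increase the density, and we make no use of them.

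\subsection{Random exchanges in a cone}\label{subsec:cone}
The proportion $c_r$ in the next lemma does not depend on $B$ or on the ball of
directions. This uniformity is what permits the iteration.

\begin{lemma}\label{lem:cone}
Fix an integer $r\ge1$ and put $c_r=\frac14(r\,p^{2r})^{-r}$. Let $B$ be
Lagrangian, and let $I=t_0+D_\rho$ be a ball on which $m_B$ is constant and
$\delta_B=p^{-\kappa}$, where $0\le\kappa<r$. There are a Lagrangian $B'$ and an
integer $n$ such that
\begin{gather}
 \delta_{B'}(t)=\delta_B(t),\qquad m_{B'}(t)=p^nm_B(t)\qquad(t\notin I),
 \label{eq:outside}\\
 |\{t\in I:\delta_{B'}(t)=p^{-r}\}|\ge c_r|I|.\label{eq:inside}
\end{gather}
\end{lemma}
\begin{proof}
\noindent\textbf{Step 1: Choice of the generators.}
Let $m$ be the value of $m_B$ on $I$. For $R_0\in p^{\Z}$ put $R_j=p^jR_0$ and
\[
 V_j=\{(a,b):|a|\le R_j,\ |b-t_0a|\le\rho R_j\}.
\]
These are increasing subgroups of $\K^2$. Take $R_0$ so large that
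\[
 B\subset V_0,\qquad R_0\ge1,\qquad \rho R_0\ge1,\qquad n:=\rho R_1/m\ge2r.
\]
The number $n$ is a power of $p$, hence an integer. Choose $z_1,\dots,z_n$
independently, with $z_j$ uniform on $\{(a,b)\in V_j:|a|=R_j\}$, and set
\[
 B^{(0)}=B,\qquad B^{(j)}=(B^{(j-1)})^{z_j}.
\]
By induction $B^{(j-1)}\subset V_{j-1}$. Thus $z_j\notin B^{(j-1)}$, and every
exchange is defined.

\medskip
\noindent\textbf{Step 2: Directions outside the cone.}
Let $t\notin I$. Every $(a,b)\in z_j+B^{(j-1)}$ satisfies $|a|=R_j$ and
$|b-t_0a|\le\rho R_j$. By the ultrametric property,
\[
 |b-ta|=|t-t_0|R_j>\rho R_j\ge1 .
\]
Hence $\pi_tz_j\notin\pi_tB^{(j-1)}+\cO$. All $n$ exchanges are neutral at $t$,
and $B'=B^{(n)}$ satisfies \eqref{eq:outside} for every choice of the generators.

\medskip
\noindent\textbf{Step 3: Transition probabilities inside the cone.}
Fix $t\in I$ and condition on $z_1,\dots,z_{j-1}$. Write
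\[
 A=\pi_tB^{(j-1)},\qquad z_j=(a,b),\qquad x=\pi_tz_j.
\]
Since $|(t-t_0)a|\le\rho R_j$, the pair $(a,x)$ is uniform on
$\{|a|=R_j\}\times D_{\rho R_j}$. Also $A+\cO\subset D_{\rho R_j}$. Therefore
\begin{equation}\label{eq:neutral}
 \mathbb P(\text{neutral at }t)=1-\frac{|A+\cO|}{\rho R_j}.
\end{equation}

By \eqref{eq:dual} and $B^{(j-1)}\subset V_{j-1}$,
\begin{equation}\label{eq:sizes}
 A^\circ+\cO\subset D_{R_{j-1}},\qquad D_{1/R_{j-1}}\subset A.
\end{equation}
For each $x\in A$ fix $(a_x,b_x)\in B^{(j-1)}$ with $\pi_t(a_x,b_x)=x$. Given
this value of $x$, we have $z_j=(a_x,b_x)+\ell_t(k)$ with $k=a-a_x$. Since
$|a_x|<R_j$, the variable $k$ is uniform on the sphere $\{|k|=R_j\}$. By
\eqref{eq:sizes} it lies outside $A^\circ+\cO$. So the exchange is thinning
whenever $\res(kx)=0$.

If $|x|>1/R_{j-1}$, this event has probability $1/p$: the sphere is a union of
cosets of $D_{R_{j-1}}$, and $k\mapsto\res(kx)$ is nonzero on that subgroup. If
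$|x|<1/R_{j-1}$, it has probability one, because $kx\in\cO$. By
\eqref{eq:sizes}, the remaining set $\{|x|=1/R_{j-1}\}$ occupies at most a
fraction $1-1/p$ of $A$. Consequently
\begin{equation}\label{eq:thinning}
 \mathbb P(\text{thinning at }t)\ge p^{-2}\frac{|A|}{\rho R_j}.
\end{equation}

\medskip
\noindent\textbf{Step 4: A uniform probability of success.}
Put $s=r-\kappa$. Suppose that $i\le s$ of the first $j-1$ exchanges are thinning
at $t$ and the others are neutral. Lemma~\ref{lem:move} and \eqref{eq:delta} give
\[
 \frac{|A+\cO|}{\rho R_j}=\frac{m\,p^{j-1-i}}{\rho R_1p^{j-1}}=\frac{p^{-i}}n,
 \qquad
 \frac{|A|}{\rho R_j}=\frac{p^{-\kappa-2i}}n .
\]
By \eqref{eq:neutral}, the next exchange is neutral with conditional probability
at least $1-1/n$. If $i<s$, then $\kappa+2i\le2r-2$, so by \eqref{eq:thinning}
it is thinning with conditional probability at least $p^{-2r}/n$.

For each set $J$ of $s$ indices, consider the event that the exchanges in $J$ are
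thinning and all the others are neutral. These events are disjoint, and each
implies $\delta_{B^{(n)}}(t)=p^{-r}$. Using $\binom ns\ge(n/s)^s$, we obtain
\[
 \mathbb P\bigl(\delta_{B^{(n)}}(t)=p^{-r}\bigr)
 \ge\binom ns\Bigl(\frac{p^{-2r}}n\Bigr)^s\Bigl(1-\frac1n\Bigr)^n
 \ge\frac14\Bigl(\frac{p^{-2r}}s\Bigr)^s\ge c_r .
\]
Integration over $t\in I$ shows that some choice of the generators satisfies
\eqref{eq:inside}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Given a Lagrangian $B$, partition $D_T$ into finitely many balls on which
$\delta_B$ and $m_B$ are constant. Apply Lemma~\ref{lem:cone} in turn to those
balls on which $\delta_B>p^{-r}$. By \eqref{eq:outside}, each application
preserves the hypotheses on the balls still to be treated, and preserves the
density at every time outside the current ball. At the end, the measure of the
set of $t\in D_T$ with density greater than $p^{-r}$ has been multiplied by at
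most $1-c_r$. Starting from $\cO^2$ and repeating this finitely many times proves
the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}\label{subsec:transfer}
\begin{proof}
\noindent\textbf{Step 1: Concentration on the line.}
Fix $r\ge1$, $T\ge1$ and $\varepsilon>0$. Proposition~\ref{prop:sparse} and
Lemma~\ref{lem:state} give a unit vector $f\in L^2(\K)$ and a finite union of
balls $G\subset D_T$, with $|D_T\setminus G|\le\varepsilon$, such that the compact
sets $S_t=\supp U(t)f$ satisfy
\begin{equation}\label{eq:sparse}
 |S_t\cap Q|\le p^{-r}\qquad(t\in G,\ Q\text{ a unit ball}).
\end{equation}
Take $T=1$ and $\varepsilon=1/2$. By H\"older's inequality, the left side of
\eqref{eq:amalgam} is at least $\frac12p^{r(1-2/s)}$. Since $r$ is arbitrary,
\eqref{eq:amalgam} fails.

\medskip
\noindent\textbf{Step 2: A set independent of time.}
Return to general $T\ge1$ and $\varepsilon$. Since $\widehat f$ has compact
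support, there is $\rho$ such that $U(t)f$ and $\one_G(t)$ are constant on cosets
of $D_\rho$. Choose $\lambda\in\K$ with $|\lambda|\ge T/\rho$, and put
\[
 g(x)=T^{-1/2}e(\lambda x)\one_{D_T}(x).
\]
The spectrum of $g$ is $\lambda+D_{1/T}$, and $t\eta^2\in\cO$ for $t\in D_T$ and
$\eta\in D_{1/T}$. Hence
\[
 |U(t)g|^2=T^{-1}\one_{\lambda t+D_T}\qquad(t\in D_T).
\]
Define the compact set
\[
 H=\{(x_1,x_2):x_2/\lambda\in G,\ x_1\in S_{x_2/\lambda}\}.
\]
By \eqref{eq:sparse} and Fubini's theorem, $H$ has measure at most $p^{-r}$ in
every unit ball of $\K^2$. If $t\in G$ and $x_2\in\lambda t+D_T$, then
$|x_2/\lambda-t|\le\rho$. So $U(t)(f\otimes g)=U(t)f\otimes U(t)g$ is supported in
$H$ for $t\in G$, and
\begin{equation}\label{eq:hidden}
 \int_{D_T}\|\one_{\K^2\setminus H}\,U(t)(f\otimes g)\|_2^2\,dt\le\varepsilon .
\end{equation}

\medskip
\noindent\textbf{Step 3: One set for all times.}
Choose $r_0$ with $p^{-r_0}\le1-\gamma$. For $j\ge1$ apply Step 2 with
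$r=r_0+j$, $T=p^j$ and $\varepsilon=1/j$. Translate the resulting sets $H_j$,
together with their initial data, so that no unit ball meets two of them. Then
$E=\K^2\setminus\bigcup_jH_j$ is open and has the stated densities. Since $U(t)$
commutes with translations, \eqref{eq:hidden} gives \eqref{eq:counter} for every
$T$.
\end{proof}

\subsection{Comparison with periodic sets}
Let $\Gamma=\varpi^{-1}\F_p[\varpi^{-1}]$. This lattice is its own annihilator,
and $\K=\Gamma\oplus\cO$. The argument of Zygmund~\cite{Zyg} shows that the
concentration just constructed cannot occur on a $\Gamma^2$-periodic set.

\begin{proposition}\label{prop:periodic}
Let $p\equiv3\pmod4$. If $E\subset\K^2$ is $\Gamma^2$-periodic and
$|E\cap\cO^2|\ge\gamma>2/3$, then
\[
 \int_{\cO}\|\one_EU(t)f\|_2^2\,dt\ge\bigl(1-\sqrt{3(1-\gamma)}\bigr)\|f\|_2^2
 \qquad(f\in L^2(\K^2)).
\]
\end{proposition}
\begin{proof}
Multiplication by $\one_E$ couples only frequencies in the same coset of
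$\Gamma^2$. Integration in $t$ removes the pairs for which $\xi\cdot\xi$ differs
modulo $\cO$. By the Bloch decomposition, it therefore suffices to prove
\begin{equation}\label{eq:periodic}
 \int_{\cO^2\setminus E}|h|^2\le\sqrt{3(1-\gamma)}\int_{\cO^2}|h|^2,
 \qquad h(x)=\sum_{\xi\in\Lambda}c_\xi e(x\cdot\xi),
\end{equation}
when $\Lambda$ lies in one coset of $\Gamma^2$ and $\xi\cdot\xi$ is constant
modulo $\cO$ on $\Lambda$.

Fix $0\ne\zeta\in\Gamma^2$. Since $-1$ is not a square in $\F_p$, we have
$|\zeta\cdot\zeta|=|\zeta|^2>1$ in the maximum norm. Suppose that $\xi$ and
$\xi+\zeta$ belong to $\Lambda$, and write
$\xi+\zeta/2=\alpha\zeta+\tau(-\zeta_2,\zeta_1)$. Then
$\alpha\,\zeta\cdot\zeta\in\cO$, and $\tau^2\,\zeta\cdot\zeta$ is determined
modulo $\cO$. Two admissible values $\tau,\tau'$ thus satisfy
$|\tau-\tau'||\zeta|\le1$ or $|\tau+\tau'||\zeta|\le1$. It follows that $\xi$ lies
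in one of two unit balls, each containing at most one point of $\Lambda$.

Every nonzero difference therefore has at most two representations. Parseval's
identity for $|h|^2$ gives $\|h\|_{L^4(\cO^2)}^4\le3\|h\|_{L^2(\cO^2)}^4$, and
the Cauchy--Schwarz inequality proves \eqref{eq:periodic}.
\end{proof}

\end{document}
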